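\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\hspace{\parindent}{\sc Theorem}}[section]
\newtheorem{pro}[thm]{\hspace{\parindent}Proposition}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\hspace{\parindent}Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{On the Feynman Path Integral with the Coulomb Potentials for Atoms, Molecules and Nonrelativistic Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract:} The real time Feynman path integral is constructed by time slicing for any number of point charges with the true Coulomb interactions. The action is evaluated exactly along broken line paths, and no damping is introduced. First, the approximations converge to the propagator in operator norm, with an error bounded by the square root of the mesh. This order is optimal. The Trotter formula admits no such bound, and the stability inequality behind the known theorems on time slicing is false for these systems. Secondly, the same bound is proved for the hydrogen atom with Feynman's original prescription, in which each slice carries the minimal classical action. Thirdly, the cut-off of the Coulomb potentials is removed from Ichinose's path integral for nonrelativistic quantum electrodynamics.}

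\section{Introduction}
In \cite{Feynman} Feynman defined the propagator as a limit of finite dimensional integrals of $e^{iS/\hbar}$. The time interval is subdivided, and on each piece $S$ is the minimum of the classical action, or more simply the action along a straight line (cf. Chapter 2 of \cite{FH}).

The convergence is well understood for regular potentials. For piecewise classical paths Fujiwara \cite{Fu79,Fu80} proved it in operator norm when the potential is smooth and of at most quadratic growth. Nicola \cite{Nicola} needed only second derivatives in the uniformly local Sobolev space of order $d+1$ on $\R^d$. For broken line paths see Ichinose \cite{I97,I19} and Kumano-go \cite{Kumanogo} on smooth potentials, and Nicola and Trapasso \cite{NT} on a class of bounded continuous ones. None of these results applies to an atom. To our knowledge the convergence has been open for both prescriptions, even for hydrogen and in the strong topology.

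What is known for the Coulomb potential concerns other integrals. Nelson \cite{Ne64} replaced the action with a Riemann sum and obtained strong convergence from the Trotter formula. For smoother data a rate for that formula is given in \cite{FWS}. In physics the hydrogen atom is treated after a path dependent change of time \cite{DK}.

The same difficulty is present in quantum electrodynamics (QED). Ichinose \cite{I08} defined the path integral of Chapter 9 in \cite{FH} with the electrostatic energy cut off to a trigonometric polynomial. He showed separately that this polynomial tends to the Coulomb energy as a distribution when the cut-off and the box are removed. The path integral for the limiting potential was not obtained.

Our aim is to construct these path integrals with the Coulomb singularities left as they are.

First, for every finite system of point charges the broken line approximations converge in operator norm. The error is $O(|\Delta|^{1/2})$ for an arbitrary subdivision $\Delta$ of mesh $|\Delta|$, and the exponent is optimal. The theorems for regular potentials rest on the bound $e^{K\rho}$ for the norm of one slice of length $\rho$. We show that this norm is at least $1+c\sqrt\rho$ as soon as two of the charges repel.

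Secondly, for the hydrogen atom the same error bound holds with the minimal action on each slice.

Thirdly, the path integral of \cite{I08} converges strongly with the true Coulomb potentials, for all values of the charges. The cut-offs of \cite{I08} on the transverse field are kept, and we prove nothing about their removal. For an obstruction to removing the ultraviolet cut-off by mass renormalization see \cite{Futakuchi}.

The proof has two parts. In the first we expand one slice to the first order in the charges. The amplitude oscillates infinitely often near every segment which meets a collision, so the usual theorems on oscillatory integral operators do not apply to the remainder. We estimate it by means of Schur multipliers. If the singularity is smoothed at the scale $2^{-k}$, the multiplier norm grows like a small power of $2^k$, while the next correction decays like a fixed power. This balance is modelled on Nelson's argument \cite{Ne66} in field theory. In the second part we add up the errors of the slices. Each is of size $\sqrt\rho$, but it is concentrated near the collisions, where a solution spends little time. Here we use a discrete form of Kato's theory of smooth perturbations \cite{Kato}, pair by pair as in \cite{IO}, together with the splitting argument of Christ and Kiselev \cite{CK}. The classical paths are handled by Lambert's theorem, and the radiation field by Doi's escape function \cite{Doi}.

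The plan is as follows. \S2 fixes the notation and \S3 contains the main results. General tools are collected in \S4. The action along segments is studied in \S5 and the minimal action in \S6. In \S7 and \S8 we prove the stability and the consistency for QED. The proofs are completed in \S9.

\section{Preliminaries}
We put $\hbar=1$. Consider $n$ charged particles $x^{(j)}\in\R^3$ with masses $m_j>0$, and finitely many fixed nuclei, possibly none. We rename $\sqrt{m_j}\,x^{(j)}$ as $x^{(j)}$ and write $x=(x^{(1)},\dots,x^{(n)})\in\R^d$, $d=3n$. The Lagrangian function is then $|\dot x|^2/2-V(x)$ with
\begin{equation}\label{V}
V(x)=\sum_{\alpha}\frac{\kappa_\alpha}{|x_\alpha|},\qquad x_\alpha=\sum_{j=1}^n\omega_{\alpha j}x^{(j)}-c_\alpha\in\R^3 .
\end{equation}
Here $\alpha$ runs over the interacting pairs, $\kappa_\alpha\ne0$ is real, $\omega_\alpha\in\R^n$ is a unit vector and $c_\alpha\in\R^3$. The subspaces $\{x_\alpha=0\}$ are distinct. Only these properties of $V$ will be used.

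Let $D_x=-i\partial_x$, $H_0=|D_x|^2/2$ and $H=H_0+V$, which is self-adjoint on the domain of $H_0$. We set $U_0(t)=e^{-itH_0}$, $U(t)=e^{-itH}$ and $\jb{z}=(1+|z|^2)^{1/2}$. The inner product $(f,g)$ of $L^2$ is linear in $f$, and $\|\cdot\|$ denotes both the $L^2$ norm and the operator norm.

For a locally integrable $b(x,y)$ let $I_\rho[b]$ be the operator with kernel
\[
(2\pi i\rho)^{-d/2}e^{i|x-y|^2/2\rho}\,b(x,y).
\]
It is defined as a form on bounded functions of compact support, and its norm may be infinite. The norm is lower semicontinuous under convergence of $b$ in $L^1_{\rm loc}$.

The action along the segment from $y$ to $x$, traversed in time $\rho$, is
\begin{equation}\label{S}
S(\rho;x,y)=\frac{|x-y|^2}{2\rho}-\rho W(x,y),\qquad W=\sum_\alpha\kappa_\alpha w(x_\alpha,y_\alpha),
\end{equation}
where $w(z,z')=\int_0^1|\theta z+(1-\theta)z'|^{-1}d\theta$. It is finite almost everywhere. As in \cite{I08} we call $\cC(\rho)=I_\rho[e^{-i\rho W}]$ the fundamental operator.

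Let $T>0$ be arbitrary and let $\Delta:0=\tau_0<\tau_1<\dots<\tau_\nu=t$ with $t\le T$. We set $\rho_l=\tau_l-\tau_{l-1}$ and $|\Delta|=\max\rho_l$. Take $\chi\in C_0^\infty(\R^d)$ with $\chi(0)=1$. With $x^{[\nu]}=x$, the time sliced integral is the oscillatory integral
\begin{align}\label{path}
\cC_\Delta(t)f(x)=\lim_{\epsilon\to0}\prod_{l=1}^\nu(2\pi i\rho_l)^{-d/2}&\int\!\!\cdots\!\!\int\exp\Big(i\sum_{l=1}^\nu S(\rho_l;x^{[l]},x^{[l-1]})\Big)\notag\\
&\times f(x^{[0]})\prod_{l=0}^{\nu-1}\chi(\epsilon x^{[l]})\,dx^{[l]} .
\end{align}
The sum in the exponent is the exact action of the broken line through the points $x^{[l]}$. If the operators $\cC(\rho_l)$ are bounded, the limit exists in $L^2$ for every $f\in L^2$ and equals $\cC(\rho_\nu)\cdots\cC(\rho_1)f$, because $\chi(\epsilon\,\cdot)\to1$ strongly.

For the hydrogen atom we have $n=1$ and $V=-Z/|x|$ with $Z>0$. In this case we also set
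\begin{equation}\label{Scl}
S^{\cl}(\rho;x,y)=\inf\Big\{\int_0^\rho\Big(\frac{|\dot q|^2}2+\frac Z{|q|}\Big)ds;\ q\in H^1,\ q(0)=y,\ q(\rho)=x\Big\}
\end{equation}
and define $\cC^{\cl}(\rho)$ and $\cC^{\cl}_\Delta(t)$ with $S^{\cl}$ in place of $S$.

For QED let $X\in\R^N$ be the amplitudes of finitely many transverse modes, with frequencies $\Omega_k>0$. We consider
\begin{equation}\label{LQ}
\mathcal L^Q=\frac{|\dot x|^2}2-V(x)+\sum_{j=1}^n\dot x^{(j)}\cdot A_j(x^{(j)},X)+\frac12\sum_{k=1}^N(\dot X_k^2-\Omega_k^2X_k^2).
\end{equation}
We assume that $A_j(z,X)\in\R^3$ is smooth and that for some $\delta>0$
\begin{equation}\label{A}
|\partial_{z,X}^{\mathbf a}A_j(z,X)|\le C_{\mathbf a}\jb z^{-1-\delta}\quad\text{for all multi-indices }\mathbf a .
\end{equation}
Up to scaling and an additive constant, \eqref{LQ} contains the Lagrangian (3.3) of \cite{I08} with its second term replaced by the limit found in Theorem 4.1 there. The assumptions (3.6) and (3.7) of \cite{I08} imply \eqref{A}, since interpolation on unit balls makes $\delta$ independent of $\mathbf a$. The Hamiltonian
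\[
H^Q=\frac12\sum_j(D_{x^{(j)}}-A_j)^2+V+H_{\rad},\qquad H_{\rad}=\frac12\sum_k(D_{X_k}^2+\Omega_k^2X_k^2)
\]
is self-adjoint on $\mathcal D=D(H_0)\cap D(H_{\rad})$ by the Kato--Rellich theorem. We define $\cC^Q(\rho)$ and $\cC^Q_\Delta(t)$ as above, using broken lines in $\R^{d+N}$ and the exact action of $\mathcal L^Q$.

\section{Main results}
\begin{thm}\label{T1}
Let $V$ be given by \eqref{V}. There is a $\rho^*>0$ such that $\cC(\rho)$ is bounded on $L^2(\R^{3n})$ for $0<\rho\le\rho^*$. For every $T>0$ there is a constant $C$ such that
\begin{equation}\label{main}
\|\cC_\Delta(t)-e^{-itH}\|\le C|\Delta|^{1/2}
\end{equation}
for all $0<t\le T$ and all subdivisions $\Delta$ of $[0,t]$ with $|\Delta|\le\rho^*$. The constants $\rho^*$ and $C$ do not depend on the positions of the nuclei.
\end{thm}

\begin{thm}\label{T2}
There is an absolute constant $c_0>0$ such that for each pair $\alpha$ we can find unit vectors $f_\rho$ with
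\begin{equation}\label{sharp}
\|\cC(\rho)f_\rho\|^2=1+c_0\kappa_\alpha\sqrt\rho+O(\rho)\qquad(\rho\to0).
\end{equation}
The errors $\varepsilon_\nu=\|\cC(\rho)^\nu-e^{-i\nu\rho H}\|$ satisfy $\varepsilon_\nu+\varepsilon_{\nu+1}\ge c\sqrt\rho$ for all $\nu$ and all small $\rho$, with a constant $c>0$. Hence the exponent in \eqref{main} is optimal.
\end{thm}

\begin{rem}
The exact action is essential for \eqref{main}. We have $\|e^{-i\rho V}-1\|=2$, and $\|U(\rho)-U_0(\rho)\|\le C\sqrt\rho$ by \eqref{UU0} below. So for the Trotter step $U_0(\rho)e^{-i\rho V}$ the proof of Theorem \ref{T2} gives $\varepsilon_\nu+\varepsilon_{\nu+1}\ge2-C\sqrt\rho$.
\end{rem}

\begin{rem}
Theorem \ref{T1} has no direct counterpart in imaginary time. For hydrogen $e^{-\rho W}\ge\exp(\rho Z/\max(|x|,|y|))$, which is not locally integrable.
\end{rem}

\begin{thm}\label{T3}
Let $n=1$ and $V=-Z/|x|$ with $Z>0$. Then Theorem \ref{T1} also holds for $\cC^{\cl}(\rho)$ and $\cC^{\cl}_\Delta(t)$.
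\end{thm}

\begin{rem}
If two charges repel, the action is unbounded below. So \eqref{Scl} has no analogue for atoms with several electrons.
\end{rem}

\begin{thm}\label{T4}
Assume \eqref{V} and \eqref{A}. There is a $\rho^*>0$ such that, for every $T>0$, the operators $\cC^Q_\Delta(t)$ with $t\le T$ and $|\Delta|\le\rho^*$ are uniformly bounded on $L^2(\R^{3n+N})$. For every $f\in L^2$ we have
\[
\lim_{|\Delta|\to0}\cC^Q_\Delta(t)f=e^{-itH^Q}f
\]
in $L^2$, uniformly in $0<t\le T$.
\end{thm}

\section{Preliminaries for the proofs of main results}
From now on $0<\rho\le1$, and $C$ denotes constants independent of $\rho$ and $\Delta$. Functions may take values in a separable Hilbert space $\cK$, and amplitudes in the bounded operators on $\cK$. Except for QED we need only $\cK=\mathbb C$.

Let $\cM$ be the set of scalar functions of the form
\[
m(x,y)=\int\phi(x,\xi)\psi(y,\xi)\,d\mu(\xi),\qquad|\phi|,|\psi|\le1,
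\]
with measurable $\phi,\psi$ and a finite positive measure $\mu$. Let $\|m\|_\cM$ be the infimum of the total masses. This norm is submultiplicative and countably subadditive, and it dominates $\sup|m|$. It does not increase under substitutions $x\to F(x)$, $y\to G(y)$. By Fourier inversion $C_0^\infty\subset\cM$. Fubini's theorem gives
\begin{equation}\label{mult}
\|I_\rho[mb]\|\le\|m\|_\cM\|I_\rho[b]\|.
\end{equation}

We shall also freeze variables. Split $x=(x',x'')$ orthogonally, with $x'\in\R^{d'}$. Suppose that for fixed $(x',y')$ the operator $I_\rho[b(x',\cdot,y',\cdot)]$ in the variable $x''$ has norm at most $k(x',y')$. Then
\begin{equation}\label{freeze}
\|I_\rho[b]\|\le\rho^{-d'/2}\|k\|_{L^2\to L^2}\le\rho^{-d'/2}\|k\|_{L^2(dx'dy')},
\end{equation}
where the middle term contains the norm of the integral operator with kernel $k$.

For an order function $m$, let $S(m)$ be the class of symbols all of whose derivatives are $O(m)$. When a symbol depends on parameters, membership in $S(m)$ or $\rho S(m)$ is meant uniformly. Let $\Op$ be the Weyl quantization. We use the following facts (Chapter 4 of \cite{Zworski}; see Appendix A of \cite{Teufel} for operator valued symbols). For a nondegenerate real quadratic form $Q$, the maps $e^{isQ(D)}$ with $|s|\le1$ are equicontinuous on $S(m)$. The symbol of $\Op(a)\Op(b)$ is
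\begin{equation}\label{moyal}
e^{i(D_p\cdot D_{x'}-D_x\cdot D_{p'})/2}a(x,p)b(x',p')\big|_{x'=x,\,p'=p}.
\end{equation}
Symbols in $S(1)$ give bounded operators (the Calder\'on--Vaillancourt theorem).

\begin{lem}\label{conv}
Let $b\in S(m)$, $0\le\theta\le1$ and $\tilde b=e^{i\rho D_x\cdot D_y/2}b$. Then
\begin{gather*}
I_\rho[b]=U_0((1-\theta)\rho)\,\Op(b_\theta)\,U_0(\theta\rho),\\
b_\theta(x,p):=\tilde b(x+(1-\theta)\rho p,\ x-\theta\rho p).
\end{gather*}
In particular $\|I_\rho[b]\|\le C$ for $b\in S(1)$. For each coordinate $x_i$ we have
\begin{equation}\label{xy}
((x_i-y_i)b)_\theta=\rho p_ib_\theta+\frac\rho2((D_{y_i}-D_{x_i})b)_\theta .
\end{equation}
\end{lem}
\begin{proof}
For $b=e^{i(\xi\cdot x+\zeta\cdot y)}$ we have $I_\rho[b]=e^{i\xi\cdot x}U_0(\rho)e^{i\zeta\cdot x}$. Since $U_0(-s)xU_0(s)=x+sD_x$, the middle factor is
\[
e^{i\xi\cdot(x+(1-\theta)\rho D_x)}e^{i\zeta\cdot(x-\theta\rho D_x)}=e^{i\rho\xi\cdot\zeta/2}\,e^{i\xi\cdot(x+(1-\theta)\rho D_x)+i\zeta\cdot(x-\theta\rho D_x)}.
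\]
This is $\Op(b_\theta)$. The general case follows by Fourier inversion and continuity in $\mathcal S'$. We get \eqref{xy} by commuting $x_i-y_i$ with $e^{i\rho D_x\cdot D_y/2}$.
\end{proof}

We measure the error of one slice with two seminorms. Put $\eta_{\alpha,\rho}=\jb{x_\alpha/\sqrt\rho}^{-5/4}$ and
\begin{align*}
\{f\}_\rho^2&=\rho\|f\|^2+\sum_\alpha\int_0^\rho\big\||x_\alpha|^{-1/2}U_0(s)f\big\|^2ds,\\
[f]_\rho^2&=\rho\|f\|^2+\sum_\alpha\Big(\int_0^\rho\big\||x_\alpha|^{-1}U_0(s)f\big\|^2ds+\|\eta_{\alpha,\rho}f\|^2+\|\eta_{\alpha,\rho}U_0(\rho)f\|^2\Big).
\end{align*}
A block is a set $J$ of consecutive indices in $\{1,\dots,\nu\}$, and $|J|=\sum_{l\in J}\rho_l$. We say that a family $(N_l)$ of seminorms is of type $(\mu,M)$ if
\[
\Big(\sum_{l\in J}N_l(f)^2\Big)^{1/2}\le M|J|^\mu\|f\|\quad\text{for all blocks $J$ and all $f$.}
\]

\begin{lem}\label{smooth}
The family $\{U_0(\tau_{l-1})f\}_{\rho_l}$ is of type $(1/4,C)$. The family $\rho_l^{1/4}[U_0(\tau_{l-1})f]_{\rho_l}$ is of type $(1/4,C)$ and also of type $(0,C|\Delta|^{1/4})$.
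\end{lem}
\begin{proof}
After a rigid motion of $\R^d$, $x_\alpha$ consists of the first three coordinates, and the free evolution in the others is a unitary factor. So we may work in $\R^3$. There we have Kato's estimate \cite{Kato,KY}
\[
\int_{\R}\big\||z|^{-1}U_0(s)f\big\|^2ds\le C\|f\|^2 .
\]
Together with $\||z|^{-1/2}u\|^2\le\|u\|\,\||z|^{-1}u\|$ it gives the first assertion.

For the others it suffices to show
\begin{equation}\label{dy}
\sum_{l\in J}\rho_l^{1/2}[U_0(\tau_{l-1})f]_{\rho_l}^2\le C\big(\max_{l\in J}\rho_l\big)^{1/2}\|f\|^2 .
\end{equation}
Only the terms with $\eta_{\alpha,\rho}$ remain to be treated. We have $\|\eta_{\alpha,h}\|_{L^{5/2}}^2=Ch^{6/5}$, and $U_0(s)$ maps $L^{10/9}$ to $L^{10}$ with norm at most $|s|^{-6/5}$. Hence
\[
\|\eta_{\alpha,h}U_0(s)\eta_{\alpha,h}\|\le C\jb{s/h}^{-6/5}.
\]
By duality and Schur's test, $\sum_l\|\eta_{\alpha,h}U_0(t_l)f\|^2\le C\|f\|^2$ whenever the times $t_l$ are at least $h/2$ apart. This applies to the left endpoints, and to the right endpoints, of the slices with $h/2<\rho_l\le h$. For those slices $\eta_{\alpha,\rho_l}\le\eta_{\alpha,h}$. We multiply by $h^{1/2}$ and sum over $h=2^{-k}\max_J\rho_l$, $k\ge0$, to get \eqref{dy}.
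\end{proof}

The next lemma is a form of the argument of \cite{CK}. We write $\|c\|_J=(\sum_{l\in J}c_l^2)^{1/2}$.

\begin{lem}\label{ret}
Let $(N_l)$ and $(N'_l)$ be of types $(\mu,M)$ and $(\mu',M')$, where $\mu,\mu'\ge0$ and $\mu+\mu'>0$. Let vectors $d_l$ satisfy $|(d_l,h)|\le c_lN'_l(h)$ for all $h$. Then for every block $J$
\begin{gather}
\Big\|\sum_{l\in J}d_l\Big\|\le M'|J|^{\mu'}\|c\|_J,\label{r1}\\
\Big(\sum_{l\in J}N_l\Big(\sum_{m\in J,\,m<l}d_m\Big)^2\Big)^{1/2}\le C_0MM'|J|^{\mu+\mu'}\|c\|_J,\label{r2}
\end{gather}
where $C_0=2/(1-2^{-\mu-\mu'})$. The inequality \eqref{r2} also holds with $m\le l$, if $C_0$ is replaced by $C_0+1$.
\end{lem}
\begin{proof}
The Schwarz inequality gives \eqref{r1}. We prove \eqref{r2} by induction on the number of elements of $J$. Choose $l_0\in J$ such that the blocks $J_-$ before it and $J_+$ after it satisfy $|J_\pm|\le|J|/2$. Put $B=MM'|J|^{\mu+\mu'}\|c\|_J$. The pairs $m<l$ which lie both in $J_-$ or both in $J_+$ contribute at most $C_02^{-\mu-\mu'}B$ in all. The remaining pairs form the two rectangles $m\le l_0<l$ and $m<l=l_0$. Each contributes at most $B$, by \eqref{r1} and the type of $(N_l)$. The total is $C_0B$. The pairs $m=l$ contribute at most $B$.
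\end{proof}

\begin{lem}\label{stab}
Let $(N_l)$ and $(N'_l)$ be of type $(1/4,M)$. Suppose that
\[
|(f_l-f_{l-1},h)|\le N_l(f_{l-1})N'_l(h)\quad\text{for all $h$ and }1\le l\le\nu .
\]
Then $\max_l\|f_l\|\le C\|f_0\|$. If $(L_l)$ is of type $(0,M_0)$, then also $\sum_lL_l(f_{l-1})^2\le CM_0^2\|f_0\|^2$. Here $C$ depends only on $M$ and $T$.
\end{lem}
\begin{proof}
Put $c_l=N_l(f_{l-1})$. For $J=\{j+1,\dots,k\}$, \eqref{r2} gives
\[
\|c\|_J\le M|J|^{1/4}\|f_j\|+C_0M^2|J|^{1/2}\|c\|_J,
\]
and the last term is absent if $J$ has one element. Let $T_0=(2C_0M^2)^{-2}$. If $|J|\le T_0$ or $J$ has one element, we get $\|c\|_J\le C\|f_j\|$. Then $\|f_l\|\le C\|f_j\|$ for $l\in J$ by \eqref{r1}. The indices can be divided into at most $2T/T_0+1$ such blocks. Hence $\max\|f_l\|$ and $(\sum_lc_l^2)^{1/2}$ are at most $C\|f_0\|$. The last assertion follows from \eqref{r2} applied to $(L_l)$ and $(N'_l)$.
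\end{proof}

\section{The Coulomb action along segments}
We first compute the term of the first order in the charges. Let $v(z)=1/|z|$ on $\R^3$. For $\mathrm{Re}\,\zeta\ge0$, $\zeta\neq0$, put
\[
v_\zeta(z)=|z|^{-1}\mathrm{erf}\big(|z|/\sqrt{2\zeta}\big).
\]
Its Fourier transform is $4\pi|k|^{-2}e^{-\zeta|k|^2/2}$. Since $|1-\mathrm{erf}\,s|\le C/(1+|s|)$ for $|\arg s|\le\pi/4$, we have
\begin{equation}\label{erf}
|v_\zeta(z)|\le C|z|^{-1},\qquad|v_\zeta(z)-v(z)|\le C|\zeta|^{1/2}|z|^{-2}.
\end{equation}
We write $q_\alpha=\theta x_\alpha+(1-\theta)y_\alpha$, $s=\theta\rho$ and $\sigma=\theta(1-\theta)\rho$.

\begin{lem}\label{first}
We have $\rho I_\rho[W]=U_0(\rho)T_\rho$, where, as a form,
\[
T_\rho=\sum_\alpha\kappa_\alpha\int_0^\rho U_0(-s)\,v_{-i\sigma}(x_\alpha)\,U_0(s)\,ds .
\]
Moreover $\|T_\rho\|\le C\sqrt\rho$.
\end{lem}
\begin{proof}
Lemma \ref{conv} gives $(e^{ik\cdot q_\alpha})_\theta=e^{i\sigma|k|^2/2}e^{ik\cdot x_\alpha}$. Hence for $\epsilon>0$
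\[
I_\rho[v_\epsilon(q_\alpha)]=U_0(\rho-s)v_{\epsilon-i\sigma}(x_\alpha)U_0(s).
\]
We integrate in $\theta$ and let $\epsilon\to0$ in the forms on $C_0^\infty$, using \eqref{erf} and dominated convergence. Finally $|(T_\rho f,g)|\le C\{f\}_\rho\{g\}_\rho\le C\sqrt\rho\|f\|\|g\|$ by Lemma \ref{smooth}.
\end{proof}

For the remainder we need a decomposition of $w$. In the next lemma $x,y\in\R^3$, $\hat x=x/|x|$ and $\Sigma=\{(x,y);\max(|x|,|y|)\ge1\}$. We note that $\|1_\Sigma\|_\cM\le2$.

\begin{lem}\label{dec}
We have $w\in L^4_{\rm loc}(\R^6)$. There are real functions $w_k$ $(k\ge0)$ such that $1_\Sigma w=\sum_kw_k$ in $L^2_{\rm loc}$, $\|\jb y^{5/8}w_k\|_\cM\le C$ and
\[
\jb y^{5/8}w_k=w'_k+w''_k,\qquad\|w'_k\|_\cM+\|w''_k\|_{L^2(\R^6)}\le C2^{-3k/32}.
\]
\end{lem}
\begin{proof}
The Newton potential of a segment is
\begin{equation}\label{seg}
w=\frac1{|x-y|}\log\frac{|x|+|y|+|x-y|}{|x|+|y|-|x-y|}=\frac1{|x-y|}\log\frac{(|x|+|y|+|x-y|)^2}{|x|\,|y|\,|\hat x+\hat y|^2}.
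\end{equation}
We first work on $\Sigma_0=\{1\le\max(|x|,|y|)<2\}$, whose indicator lies in $\cM$. Take a smooth real $\chi_0(z)$ equal to $1$ for $|z|\le1/4$ and to $0$ for $|z|\ge1/2$. The function $\chi_0(x-y)w$ is smooth near the closure of $\Sigma_0$, so $1_{\Sigma_0}\chi_0(x-y)w\in\cM$. Likewise
\[
m:=1_{\Sigma_0}\frac{1-\chi_0(x-y)}{|x-y|}\in\cM .
\]
Also $m\log(|x|+|y|+|x-y|)\in\cM$, because on the support of $m$ the logarithm agrees with a $C_0^\infty$ function of $(x,|x|)$ and $(y,|y|)$.

Choose a smooth real $L(z)$ equal to $-\log|z|$ for $|z|\ge1$. Then $\phi(z)=L(z)-L(z/2)+\log2$ lies in $C_0^\infty(\R^3)$, and
\[
-\log|z|=L(z)+\sum_{k\ge1}\phi(2^kz)\qquad(z\ne0).
\]
Hence $1_{\Sigma_0}w=\sum_{k\ge0}\varphi_k$ almost everywhere, where $\varphi_0\in\cM$ is real and vanishes outside $\Sigma_0$, and
\[
\varphi_k=m\cdot\big(\phi(2^kx)+\phi(2^ky)+2\phi(2^k\hat x+2^k\hat y)\big)\qquad(k\ge1).
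\]
Fourier inversion of $\phi$ shows $\|\varphi_k\|_\cM\le C$. The support of $\varphi_k$ has measure at most $C4^{-k}$. So $\|\varphi_k\|_{L^2}\le C2^{-k}$ and $w\in L^4(\Sigma_0)$. As $w$ is homogeneous of degree $-1$, its $L^4$ norm on $2^j\Sigma_0$ is $C2^{j/2}$ for $j\in\mathbb Z$. Thus $w\in L^4_{\rm loc}$.

Now put $w_k=\sum_{j\ge0}2^{-j}\varphi_k(2^{-j}x,2^{-j}y)$. After multiplication by $\jb y^{5/8}$, the $j$-th term has norm at most $C2^{-3j/8}$ in $\cM$ and at most $C2^{21j/8-k}$ in $L^2$. We collect the terms with $j>k/4$ in $w'_k$ and the others in $w''_k$.
\end{proof}

\begin{pro}\label{rem}
There is a $\rho^*>0$ such that for $a\in S(1)$ and $0<\rho\le\rho^*$ the operator $R_\rho=I_\rho[a\,(e^{-i\rho W}-1+i\rho W)]$ satisfies
\begin{equation}\label{R}
\|R_\rho f\|\le C\rho\sum_\alpha\|\eta_{\alpha,\rho}f\| .
\end{equation}
The constants are independent of the centers $c_\alpha$.
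\end{pro}
\begin{proof}
We have $e^{-i\rho W}-1+i\rho W=-\rho^2W^2\int_0^1(1-r)e^{-ir\rho W}dr$. The dilation $x\to\sqrt\rho\,x$ turns $I_\rho$ into $I_1$ and $\rho W$ into $\sqrt\rho\,W$, with new centers. It keeps $a$ bounded in $S(1)$. Put $F_\alpha=\jb{y_\alpha}^{5/8}w(x_\alpha,y_\alpha)$. Since $\jb{y_\alpha}^{-5/8}\jb{y_\beta}^{-5/8}\le\jb{y_\alpha}^{-5/4}+\jb{y_\beta}^{-5/4}$, it suffices to prove
\begin{equation}\label{goal}
\|I_1[aF_\alpha F_\beta e^{-i\lambda W}]\|\le C
\end{equation}
for all small $\lambda\ge0$, uniformly in the centers.

{\it Step 1.} We prove \eqref{goal} when $w$ is replaced by $1_\Sigma w$ everywhere. In this step the vectors $\omega_\gamma$ need only be nonzero, the centers in $x_\gamma$ and $y_\gamma$ may differ, and either factor $F$ may be absent.

Let $b_k$ be the function $F_\alpha F_\beta e^{-i\lambda W}$ formed with $w_0+\dots+w_k$ in place of $w$, and let $W_k$ be its $W$. By Lemma \ref{dec} we have $\|W_k\|_\cM\le C_1(k+1)$, and the factors $F$ obey bounds of the same form. Here $C_1$ depends only on $\sum|\kappa_\gamma|$. We telescope the product, using
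\[
e^{-i\lambda W_k}-e^{-i\lambda W_{k-1}}=-i\lambda(W_k-W_{k-1})\int_0^1e^{-i\lambda(rW_k+(1-r)W_{k-1})}dr,
\]
and estimate the exponentials by their power series in $\cM$. This gives
\begin{gather*}
b_k-b_{k-1}=\sum_\gamma m_{k\gamma}\cdot(w'_k+w''_k)(x_\gamma,y_\gamma),\\
\|m_{k\gamma}\|_\cM\le C(k+1)^2e^{C_1\lambda k}.
\end{gather*}
By \eqref{mult} and Lemma \ref{conv}, $\|I_1[aw'_k(x_\gamma,y_\gamma)]\|\le C\|w'_k\|_\cM$. For $w''_k$ we freeze the three variables on which $x_\gamma$ depends. Lemma \ref{conv} in the other variables and \eqref{freeze} give $\|I_1[aw''_k(x_\gamma,y_\gamma)]\|\le C\|w''_k\|_{L^2}$. Using \eqref{mult} once more we obtain
\[
\|I_1[a(b_k-b_{k-1})]\|\le C(k+1)^2e^{C_1\lambda k}2^{-3k/32}.
\]
This is summable if $C_1\lambda\le1/32$. We also have $b_0\in\cM$. Since the $W_k$ are real and $\sum w_k$ converges in $L^2_{\rm loc}$, the $b_k$ converge in $L^1_{\rm loc}$ to the required amplitude. Step 1 is proved.

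{\it Step 2.} We divide $\R^{2d}$ into finitely many parts according to the set $P$ of pairs $\gamma$ with $(x_\gamma,y_\gamma)\notin\Sigma$. Fix $P$, and let $E\subset\R^n$ be the span of $\{\omega_\gamma;\gamma\in P\}$. We split $x=(x',x'')$ with $x'\in E\otimes\R^3$ and $x''\in E^\perp\otimes\R^3$. On the part under consideration, $x'$ and $y'$ both lie in
\[
B=\{x';\ |x_\gamma|<1\text{ for all }\gamma\in P\},
\]
whose diameter is bounded independently of the centers. We freeze $(x',y')\in B\times B$.

If $\omega_\gamma\in E$, all factors belonging to $\gamma$ become constants. Apart from $F_\gamma$ they have modulus at most one. If $\omega_\gamma\notin E$, then $\gamma\notin P$. So $w$ can be replaced with $1_\Sigma w$, and the indicator $1_\Sigma(x_\gamma,y_\gamma)$ is a multiplier. As functions of $(x'',y'')$ these pairs are of the kind treated in Step 1, with $\omega_\gamma$ replaced by its nonzero projection on $E^\perp$. Hence \eqref{freeze} applies with
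\[
k(x',y')=C1_{B\times B}F'_\alpha F'_\beta,
\]
where $F'_\gamma=F_\gamma$ if $\omega_\gamma\in E$ and $F'_\gamma=1$ otherwise.

It remains to bound $F_\gamma$ in $L^4(B\times B)$ for $\omega_\gamma\in E$. There $x_\gamma$ and $y_\gamma$ range over one and the same set of bounded diameter. If this set is far from the origin, $F_\gamma$ is bounded. Otherwise it lies in a fixed ball, and we use $w\in L^4_{\rm loc}$. This proves \eqref{goal}.
\end{proof}

\section{The minimal action of the Kepler problem}
In this section $d=3$. Let $S_\lambda(x,y)$ be the infimum \eqref{Scl} with $\rho=1$ and with $\lambda$ in place of $Z$. By scaling,
\[
S^{\cl}(\rho;\sqrt\rho\,x,\sqrt\rho\,y)=S_\lambda(x,y),\qquad\lambda=Z\sqrt\rho .
\]
We may neglect a null set and suppose that $x$ and $y$ are linearly independent. Then
\[
u_\pm=\tfrac12(|x|+|y|\pm|x-y|)
\]
satisfy $0<u_-<|y|<u_+$. Put $\ell(\theta)=\theta u_++(1-\theta)u_-$. By \eqref{seg} we have $w=\int_0^1\ell^{-1}d\theta$.

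Consider the motion on a half line from $u_-$ to $u_+$. A positive path $r=\ell+h$ with $h(0)=h(1)=0$ has the action
\begin{equation}\label{1d}
\frac{(u_+-u_-)^2}2+\int_0^1\Big(\frac{\dot h^2}2+\frac\lambda{\ell+h}\Big)d\theta .
\end{equation}
This functional is strictly convex and does not increase when $h$ is replaced by $\max(h,0)$. So it has a unique minimizer, for which $h\ge0$ and $\ddot r=-\lambda/r^2$. By the implicit function theorem the minimum $s_\lambda(u_+,u_-)$ is smooth.

The following is Lambert's theorem for the action, which goes back to Hamilton and Jacobi (cf. \cite{Albouy}). We need it for the global minimum, and so we give a proof.

\begin{lem}\label{lambert}
We have $S_\lambda(x,y)=s_\lambda(u_+,u_-)$.
\end{lem}
\begin{proof}
Fix $y$ and regard $u_\pm$ as functions of a point $q$ off the line $\R y$. Their gradients are orthogonal. The half angle formulas for the triangle $0,q,y$ give
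\[
a_\pm:=|\nabla u_\pm|^2=\pm\frac{u_\pm(u_\pm-|y|)}{|q||q-y|},\qquad a_++a_-=1,\qquad\frac{a_+}{u_+}+\frac{a_-}{u_-}=\frac1{|q|}.
\]
For a path from $y$ to $x$ which avoids $\R y$ for $\theta>0$ we therefore have
\begin{equation}\label{sep}
\int_0^1\Big(\frac{|\dot q|^2}2+\frac\lambda{|q|}\Big)d\theta\ge\sum_\pm\int_0^1\Big(\frac{\dot u_\pm^2}{2a_\pm}+\frac{\lambda a_\pm}{u_\pm}\Big)d\theta,
\end{equation}
with equality if the path lies in a plane containing $\R y$. Introduce new times by $dt_\pm=a_\pm d\theta$. We traverse $u_-$ backwards and then $u_+$ forwards, joining them at their common initial value $|y|$. The result is a path on the half line of total duration one, whose action is the right side of \eqref{sep}. So that side is at least $s_\lambda$.

If $q$ is any path of finite action, $q+\theta(1-\theta)\xi$ avoids $\R y$ for $\theta>0$ for almost every $\xi\in\R^3$. Following Marchal \cite{Marchal} we average over $|\xi|\le\epsilon$. The potential term does not increase because $1/|q|$ is superharmonic, and the kinetic term changes by $O(\epsilon)$. Hence $S_\lambda\ge s_\lambda$.

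Conversely, the minimizer $r$ is concave and equals $|y|$ at exactly one time $\theta_0$. For $0<t_+\le1-\theta_0$ and $0<t_-\le\theta_0$, let $q$ be the point with $u_\pm=r(\theta_0\pm t_\pm)$ in the half plane bounded by $\R y$ and containing $x$. We solve $\dot t_\pm=a_\pm$ backwards from $(t_+,t_-)=(1-\theta_0,\theta_0)$ at $\theta=1$. Then $t_++t_-=\theta$, and $0\le a_\pm\le C_\epsilon t_\pm$ for $\theta\ge\epsilon$. So $t_\pm$ stay positive for all $\theta>0$, and $q\to y$ as $\theta\to0$. By the equality in \eqref{sep} this path has action $s_\lambda$.
\end{proof}

\begin{lem}\label{D}
The difference $\Psi=S_\lambda-|x-y|^2/2-\lambda w$ satisfies
\[
|\Psi|+u_+|\partial_{u_+}\Psi|+u_-|\partial_{u_-}\Psi|\le3\lambda w\min\Big(1,\frac\lambda{u_+^2u_-}\Big).
\]
\end{lem}
\begin{proof}
Let $r=\ell+h$ be the minimizer and put $Y=\lambda\int_0^1(\ell^{-1}-r^{-1})d\theta$. By \eqref{1d} we have $-Y\le\Psi\le0$. Differentiating at the minimizer we get
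\[
\partial_{u_+}\Psi=\lambda\int_0^1\theta(\ell^{-2}-r^{-2})d\theta,\qquad\partial_{u_-}\Psi=\lambda\int_0^1(1-\theta)(\ell^{-2}-r^{-2})d\theta .
\]
So $\sum_\pm u_\pm|\partial_{u_\pm}\Psi|=\lambda\int\ell(\ell^{-2}-r^{-2})d\theta\le2Y$. Next, $\ell^{-1}-r^{-1}\le\ell^{-1}\min(1,h/\ell)$. Since $h$ is concave and $\dot h$ vanishes somewhere,
\[
h(\theta)\le\theta\dot h(0)\le\theta\lambda\int_0^1\ell^{-2}d\theta'=\frac{\theta\lambda}{u_+u_-}.
\]
As $\ell\ge\theta u_+$, we obtain $Y\le\lambda w\min(1,\lambda/(u_+^2u_-))$.
\end{proof}

\begin{pro}\label{kep}
For $Z\sqrt\rho\le1$ we have
\[
\big|\big((\cC^{\cl}(\rho)-\cC(\rho))f,U_0(\rho)g\big)\big|\le C\sqrt\rho\,[f]_\rho[g]_\rho .
\]
\end{pro}
\begin{proof}
After dilation the difference is $I_1[b]$, with the symmetric amplitude $b=e^{i\lambda w}(e^{i\Psi}-1)$. It suffices to show
\begin{equation}\label{kgoal}
|(I_1[b]f,g)|\le C\lambda\|\jb x^{-5/4}f\|\,\|\jb x^{-5/4}g\|+C\lambda^3\|f\|\|g\|.
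\end{equation}
Since $|b|\le3\lambda w$, the part $|x|,|y|<1$ has Hilbert--Schmidt norm at most $C\lambda$. We claim that for $R\ge1$ the part $R\le\max(|x|,|y|)<2R$ has norm at most
\begin{equation}\label{shell}
C\lambda^{11/6}R^{-3/2}.
\end{equation}
By symmetry it is enough to treat $R\le|x|<2R$, $|y|<2R$.

We now write $r=|x|$, $r'=|y|$ and $c=\hat x\cdot\hat y$. Up to unitary factors and a constant, the kernel on $L^2(dr\,d\hat x)$ is $e^{-icrr'}B$, where $B(r,r',c)=rr'b$. For fixed $c$ the kernel $e^{-icrr'}$ has norm at most $(2\pi/|c|)^{1/2}$ by Plancherel's theorem. The formula
\[
B(r,r',c)=B(R,r',c)+\int_R^{2R}1_{\{r>s\}}\partial_sB(s,r',c)\,ds
\]
shows that $B$ is a multiplier in $(r,r')$. Schur's test on the sphere then bounds our norm by
\begin{equation}\label{ang}
C\int_{-1}^1|c|^{-1/2}\sup_{r,r'}\,rr'(|b|+r|\partial_rb|)\,dc .
\end{equation}
We have $r\le u_+\le4R$, $0\le\partial_ru_+\le1$ and $u_+u_-=rr'(1+c)/2$. Hence $r|\partial_ru_\pm|\le u_\pm$, and so $r|\partial_rw|\le w$. Put $z=u_-/u_+$. Then
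\[
w=\frac{\log(1/z)}{u_+(1-z)}\le CR^{-1}z^{-1/24}.
\]
Lemma \ref{D} and $\min(1,s)\le s^{5/6}$ give
\[
|b|+r|\partial_rb|\le C(1+\lambda w)\lambda w\Big(\frac\lambda{R^3z}\Big)^{5/6}\le C\lambda^{11/6}R^{-7/2}z^{-11/12}.
\]
Since $rr'=2u_+^2z/(1+c)$ and $z\le1+c$, the supremum in \eqref{ang} is at most $C\lambda^{11/6}R^{-3/2}(1+c)^{-11/12}$. This proves \eqref{shell}.

We sum over $R=2^j$. The terms with $R>\lambda^{-7/9}$ have total norm at most $C\lambda^3$. For the other terms the two weights in \eqref{kgoal} cost a factor $CR^{5/2}$, and
\[
\sum_{R\le\lambda^{-7/9}}\lambda^{11/6}R\le C\lambda^{19/18}\le C\lambda .
\]
Thus \eqref{kgoal} holds.
\end{proof}

\section{The stability of the fundamental operator for QED}
Let $\cK=L^2(\R^N)$. The action of \eqref{LQ} along the segment from $(y,Y)$ to $(x,X)$ is $S+S_{\rad}+\Phi$. Here $\Phi=\sum_j\Phi_j$ and
\begin{align*}
S_{\rad}&=\sum_k\Big(\frac{\mu_k(X_k-Y_k)^2}{2\rho}-\frac{\rho\Omega_k^2}4(X_k^2+Y_k^2)\Big),\qquad\mu_k=1+\frac{\rho^2\Omega_k^2}6,\\
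\Phi_j&=(x^{(j)}-y^{(j)})\cdot\int_0^1A_j\big(\theta x^{(j)}+(1-\theta)y^{(j)},\theta X+(1-\theta)Y\big)d\theta .
\end{align*}
The integrals of $\jb z^{-1-\delta}$ along lines are uniformly bounded, so \eqref{A} implies $\Phi\in S(1)$.

For $b(x,y,X,Y)$ let $b^\sharp(x,y)$ be the operator on $\cK$ with kernel $(2\pi i\rho)^{-N/2}e^{iS_{\rad}}b$. With $\Gamma_\rho=\exp(-i\rho\sum\Omega_k^2X_k^2/4)$ we have
\begin{equation}\label{M}
1^\sharp=\Big(\prod_k\mu_k^{-1/2}\Big)M_\rho,\qquad M_\rho:=\Gamma_\rho\exp\Big(-i\rho\sum_k\frac{D_{X_k}^2}{2\mu_k}\Big)\Gamma_\rho .
\end{equation}
The operator $M_\rho$ is unitary, and the product in front is $1+O(\rho^2)$. Apart from the factors $\Gamma_\rho$, Lemma \ref{conv} applies in the variables $\sqrt{\mu_k}X_k$. It shows that $b\in S(m)$ implies $b^\sharp\in S(m)$ when $m$ depends only on $(x,y)$.

Put $a=(e^{i\Phi})^\sharp\in S(1)$. Then $\cC^Q(\rho)=I_\rho[ae^{-i\rho W}]$, so that
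\begin{equation}\label{split}
\cC^Q(\rho)=I_\rho[a]-iB_\rho+R_\rho,\qquad B_\rho=\rho I_\rho[aW],
\end{equation}
where $R_\rho$ satisfies \eqref{R}. We need a third seminorm,
\[
\tn f_\rho^2=\rho\|f\|^2+\sum_j\int_0^\rho\|\Lambda_jU_0(s)f\|^2ds,\qquad\Lambda_j=\jb{x^{(j)}}^{-(1+\delta)/2}\jb{D_{x^{(j)}}}^{1/2}.
\]
All three seminorms are invariant under unitary operators on $\cK$.

\begin{lem}\label{base}
For small $\rho$ the following hold.

(1) There is a unitary operator $E_\rho$ with $\|I_\rho[a]-E_\rho\|\le C\rho$.

(2) The operator $K_\rho=I_\rho[a-1^\sharp]$ satisfies
\[
|(K_\rho f,U_0(\rho)g)|\le C\tn f_\rho\tn g_\rho,\qquad\|K_\rho f\|\le C\rho\|\jb{D_x}f\|.
\]

(3) There is a bounded self-adjoint $G$, independent of $\rho$, such that
\[
\tn f_\rho^2\le(GE_\rho f,E_\rho f)-(Gf,f)+C\rho\|f\|^2 .
\]
The same inequality holds with $U_0(\rho)$ in place of $E_\rho$.
\end{lem}
\begin{proof}
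(1) We apply Lemma \ref{conv} in all the variables $\mathbf x=(x,\sqrt{\mu_k}X_k)$. Up to unitary factors and an error $O(\rho)$, $I_\rho[a]$ is $\Op(e^{i\varphi(\mathbf x,\rho\mathbf p)})$ with a real $\varphi\in S(1)$. By \eqref{moyal} both $I_\rho[a]^*I_\rho[a]$ and $I_\rho[a]I_\rho[a]^*$ are $1+O(\rho)$. We take for $E_\rho$ the unitary factor in the polar decomposition.

(2) Writing $e^{i\Phi}-1=\sum_j\Phi_j(e^{i\Phi}-1)/\Phi$, we get
\begin{gather*}
a-1^\sharp=\sum_j\int_0^1(x^{(j)}-y^{(j)})\cdot b^{j,\theta}\,d\theta,\\
b^{j,\theta}\in S\big(\jb{\theta x^{(j)}+(1-\theta)y^{(j)}}^{-1-\delta}\big).
\end{gather*}
To each integrand we apply Lemma \ref{conv} with the same $\theta$. By \eqref{xy} the resulting symbol lies in $\rho S(\jb{x^{(j)}}^{-1-\delta}\jb{p^{(j)}})$. So its quantization is $\rho\Lambda_j^*Q\Lambda_j$ with $\|Q\|\le C$, and it is also $\rho Q'\jb{D_x}$ with $\|Q'\|\le C$. Integration in $\theta$ gives both estimates.

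(3) We use Doi's function
\[
\gamma(z,p)=\sum_{i=1}^3\frac{p_i}{\jb p}\int_0^{z_i}\jb s^{-1-\delta}ds\qquad(z,p\in\R^3)
\]
and put $G_j=\Op(\gamma(x^{(j)},p^{(j)}))$, $G=\sum_jG_j$. The symbol of $i[H_0,G_j]$ is $p\cdot\partial_z\gamma\ge\jb z^{-1-\delta}\jb p-1$. The sharp G\aa rding inequality (Theorem 18.1.14 in \cite{Hormander}) says that a nonnegative symbol in $S^1_{1,0}$ gives an operator bounded below. Hence $i[H_0,G_j]\ge\Lambda_j^*\Lambda_j-C$. Integrating along $U_0(s)$ we get the assertion for $U_0(\rho)$.

By Lemma \ref{conv} with $\theta=1$ we have $I_\rho[a]=\Op(a_1)U_0(\rho)$. So the unitary operator $E_\rho U_0(-\rho)$ is $\Op(a_1)+O(\rho)$, and it remains to show that $\|[G_j,\Op(a_1)]\|\le C\rho$. We have $\partial_pa_1\in\rho S(1)$. Each component of $(\partial_{x^{(j)}}+\partial_{y^{(j)}})a$ has the form $(x^{(j)}-y^{(j)})\cdot b$ with $b\in S(1)$. Hence $\partial_{x^{(j)}}a_1\in\rho S(\jb{p^{(j)}})$ by \eqref{xy}. On the other hand $\partial_z\gamma\in S(1)$ and $\partial_p\gamma\in S(\jb p^{-1})$.

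Let $\Xi=(D_p\cdot D_{x'}-D_x\cdot D_{p'})/2$. As $\gamma$ is scalar, \eqref{moyal} shows that the symbol of the commutator is the restriction to the diagonal of
\[
i\int_{-1}^1e^{is\Xi}\,\Xi\big(\gamma(x^{(j)},p^{(j)})a_1(x',p')\big)ds\ \in\ \rho S\big(1+\jb{p'^{(j)}}/\jb{p^{(j)}}\big).
\]
The restriction lies in $\rho S(1)$, which completes the proof.
\end{proof}

\begin{lem}\label{type}
Put $E^l=E_{\rho_l}\cdots E_{\rho_1}$ and $E^0=1$. The families $\{E^{l-1}f\}_{\rho_l}$ and $\{U_0(-\rho_l)E^lf\}_{\rho_l}$ are of type $(1/4,C)$.
\end{lem}
\begin{proof}
Since the $E^l$ are unitary, we need only consider blocks beginning at $l=1$. We sum the inequalities of Lemma \ref{base}(3) over $l$. This shows that $c_l=\tn{E^{l-1}f}_{\rho_l}$ satisfies $\sum c_l^2\le C\|f\|^2$, and that $N'_l(h)=\tn{U_0(\tau_{l-1})h}_{\rho_l}$ is of type $(0,C)$.

Put $g_l=(U_0(\tau_l)M_{\rho_l}\cdots M_{\rho_1})^{-1}E^lf$. Since $E_\rho-U_0(\rho)M_\rho=K_\rho+O(\rho)$, Lemma \ref{base}(2) gives
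\[
|(g_l-g_{l-1},h)|\le Cc_lN'_l(h).
\]
The two families in question are $N_l(g_{l-1})$ and $N_l(g_l)$, where $N_l(h)=\{U_0(\tau_{l-1})h\}_{\rho_l}$. So the assertion follows from Lemmas \ref{smooth} and \ref{ret}.
\end{proof}

\begin{lem}\label{B}
We have $|(B_\rho f,U_0(\rho)g)|\le C\{f\}_\rho\{g\}_\rho$ and $\|B_\rho f\|\le C\rho\|\jb{D_x}f\|$.
\end{lem}
\begin{proof}
We must estimate $\rho\int_0^1I_\rho[a\,v(q_\alpha)]d\theta$. Take $\chi_1\in C_0^\infty(\R^3)$ equal to one near $0$ and put $r_m=2^{-m}\rho$. We write $v=\sum_{m\ge0}v^m$, where
\[
\widehat{v^0}=\hat v\,\chi_1(\rho k),\qquad\widehat{v^m}=\hat v\,(\chi_1(r_mk)-\chi_1(2r_mk))\quad(m\ge1).
\]

Let $m\ge1$. By scaling, $\|\widehat{v^m}\|_{L^1}=C/r_m$ and $\|v^m\|_{L^1}=Cr_m^2$. The first identity and \eqref{mult} give $\|I_\rho[av^m(q_\alpha)]\|\le C/r_m$. We can also freeze $(x_\alpha,y_\alpha)$ and apply Schur's test to the kernel $|v^m(\theta x_\alpha+(1-\theta)y_\alpha)|$ in \eqref{freeze}. This gives the bound $Cr_m^2\sigma^{-3/2}$. Hence
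\[
\rho\int_0^1\|I_\rho[av^m(q_\alpha)]\|d\theta\le C\int_0^\infty\min(r_m^{-1},r_m^2s^{-3/2})ds\le Cr_m .
\]
So the terms with $m\ge1$ have total norm at most $C\rho$.

For $m=0$ we use the following consequence of Lemma \ref{conv}:
\begin{gather}
I_\rho[ae^{ik\cdot q_\alpha}]=U_0(\rho-s)\,e^{i\sigma|k|^2/2}e^{ik\cdot x_\alpha}\Theta(\rho k)\,U_0(s),\label{kick}\\
\Theta(\xi):=\Op\big(\tilde a(x+(1-\theta)(\rho p+\omega_\alpha\otimes\xi),\ x-\theta\rho p)\big).\notag
\end{gather}
Take $\chi_2\in C_0^\infty$ equal to one on the support of $\chi_1$, and write $\chi_2(\xi)\Theta(\xi)=\int e^{i\xi\cdot z}\Theta_z\,dz$. Integration by parts shows that $\Theta_z=\Op(b^z(x,\rho p))$ with $\jb z^5b^z\in S(1)$. We obtain
\[
I_\rho[av^0(q_\alpha)]=U_0(\rho-s)\,Y\,U_0(s),\qquad Y=\int u(x_\alpha+\rho z)\Theta_z\,dz,
\]
where $u=\chi_1(\rho D)v_{-i\sigma}$.

Put $\varpi=(\rho^2+|x_\alpha|^2)^{-1/2}$. By \eqref{erf} we have $|u(x_\alpha)|\le C\varpi$, and so $|u(x_\alpha+\rho z)|\le C\jb z\varpi$. The dilation $x\to\rho x$ turns the symbol of $\Theta_z$ into $b^z(\rho x,p)$ and $\rho\varpi$ into the order function $\jb{x_\alpha}^{-1}$, with a new center. Hence $\|\varpi^r\Theta_z\varpi^{-r}\|\le C\jb z^{-5}$ for $r=1/2$ and $r=1$. Therefore
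\[
|(Yf,g)|\le C\|\varpi^{1/2}f\|\|\varpi^{1/2}g\|,\qquad\|Yf\|\le C\|\varpi f\| .
\]
Since $\varpi\le|x_\alpha|^{-1}$, integration in $s$ and Hardy's inequality complete the proof.
\end{proof}

\begin{pro}\label{Qstab}
There is a $\rho^*>0$ such that $\|\cC^Q(\rho_\nu)\cdots\cC^Q(\rho_1)\|\le C$ whenever $|\Delta|\le\rho^*$ and $\tau_\nu\le T$.
\end{pro}
\begin{proof}
By \eqref{split}, \eqref{R}, Lemma \ref{base}(1) and Lemma \ref{B},
\[
|((\cC^Q(\rho)-E_\rho)f,U_0(\rho)g)|\le C\{f\}_\rho\{g\}_\rho .
\]
So $f_l=(E^l)^{-1}\cC^Q(\rho_l)\cdots\cC^Q(\rho_1)f$ satisfies
\[
|(f_l-f_{l-1},h)|\le C\{E^{l-1}f_{l-1}\}_{\rho_l}\{U_0(-\rho_l)E^lh\}_{\rho_l}.
\]
Now we apply Lemmas \ref{type} and \ref{stab}.
\end{proof}

\section{The consistency of the fundamental operator for QED}
\begin{pro}\label{cons}
For every $f\in\mathcal D$ we have $\rho^{-1}(\cC^Q(\rho)f-f)\to-iH^Qf$ as $\rho\to0$.
\end{pro}
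\begin{proof}
We use $\cC^Q(\rho)=U_0(\rho)1^\sharp+K_\rho-iB_\rho+R_\rho$. For $f\in\mathcal D$ the functions $X_k^2f$ and $D_{X_k}^2f$ lie in $L^2$. So \eqref{M} gives
\[
\rho^{-1}(U_0(\rho)1^\sharp f-f)\to-i(H_0+H_{\rad})f .
\]
By \eqref{R} and dominated convergence, $\rho^{-1}R_\rho f\to0$. By Lemmas \ref{base}(2) and \ref{B}, the norms of $\rho^{-1}K_\rho f$ and $\rho^{-1}B_\rho f$ are at most $C\|\jb{D_x}f\|$. So it suffices to find their limits for $f\in\mathcal S(\R^{d+N})$.

We apply Lemma \ref{conv} in all the variables $\mathbf x$ to $b=e^{i\Phi}-1$, which vanishes for $x=y$. Let $A=(A_1,\dots,A_n)$. On the diagonal $\mathbf x=\mathbf y$ we have $\partial_xb=iA$ and $D_{\mathbf x}\cdot D_{\mathbf y}b=-|A|^2$. Taylor's formula gives
\[
b_0-i\rho\big(A\cdot p-|A|^2/2\big)\in\rho^2S(\jb{\mathbf p}^2).
\]
The unitary factors tend strongly to one, and $\Gamma_\rho f\to f$ in $\mathcal S$. Hence
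\[
\rho^{-1}K_\rho f\to-i\,\Op(-A\cdot p+|A|^2/2)f .
\]

For $B_\rho$ we integrate \eqref{kick} against $(2\pi^2|k|^2)^{-1}dk\,d\theta$. As in the proof of Lemma \ref{B}, the integral is the limit of its truncations by $\chi_1(r_mk)$. The functions $f_k=\Theta(\rho k)U_0(s)f$ satisfy $\|\jb{D_x}^4f_k\|\le C$, and so
\[
|(e^{ik\cdot x_\alpha}f_k,e^{ik'\cdot x_\alpha}f_{k'})|\le C\jb{k-k'}^{-4}.
\]
By Schur's test the region $|k|\ge R$ contributes at most $C(\int_{|k|\ge R}|k|^{-4}dk)^{1/2}\le CR^{-1/2}$, uniformly in $\rho$ and $\theta$. For fixed $k$ and $\theta$,
\[
I_\rho[ae^{ik\cdot q_\alpha}]=e^{i\theta k\cdot x_\alpha}I_\rho[a]e^{i(1-\theta)k\cdot x_\alpha}\to e^{ik\cdot x_\alpha}
\]
strongly and boundedly, since $I_\rho[a]=U_0(\rho)1^\sharp+K_\rho\to1$ strongly. Letting first $\rho\to0$ and then $R\to\infty$, we get $\rho^{-1}B_\rho f\to Vf$. The four limits give $-iH^Qf$.
\end{proof}

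\section{The proofs of the main results}
We begin with Theorem \ref{T1}. By Lemma \ref{first} and Proposition \ref{rem} with $a=1$,
\begin{equation}\label{exp}
\cC(\rho)=U_0(\rho)(1-iT_\rho)+R_\rho
\end{equation}
is bounded for $\rho\le\rho^*$. Put $T^0_\rho=\int_0^\rho U_0(-s)VU_0(s)ds$. Two applications of Duhamel's formula give
\[
U(\rho)=U_0(\rho)\Big(1-iT^0_\rho-\iint_{0<s<s'<\rho}U_0(-s')VU(s'-s)VU_0(s)\,ds\,ds'\Big).
\]
The form of the double integral is bounded by
\[
\int_0^\rho\|VU_0(s)f\|ds\int_0^\rho\|VU_0(s)g\|ds\le C\rho[f]_\rho[g]_\rho .
\]
Since $[f]_\rho\le C\|f\|$, we obtain first
\begin{equation}\label{UU0}
|((U(\rho)-U_0(\rho))f,U_0(\rho)g)|\le C\{f\}_\rho\{g\}_\rho .
\end{equation}
The second inequality of \eqref{erf} shows $|((T_\rho-T^0_\rho)f,g)|\le C\sqrt\rho\,[f]_\rho[g]_\rho$. By \eqref{R} and $\sqrt\rho\|g\|\le[g]_\rho$, the same bound holds for $\|R_\rho f\|\|g\|$. Hence
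\begin{equation}\label{one}
|((\cC(\rho)-U(\rho))f,U_0(\rho)g)|\le C\sqrt\rho\,[f]_\rho[g]_\rho .
\end{equation}

We pass to the interaction picture and set
\begin{gather*}
\cC_l=U_0(-\tau_l)\cC(\rho_l)U_0(\tau_{l-1}),\qquad\mathcal U_l=U_0(-\tau_l)U(\rho_l)U_0(\tau_{l-1}),\\
L_l(f)=C\rho_l^{1/4}[U_0(\tau_{l-1})f]_{\rho_l},\qquad N_l(f)=L_l(f)+C\{U_0(\tau_{l-1})f\}_{\rho_l}.
\end{gather*}
For large $C$, \eqref{UU0} and \eqref{one} show that
\[
|((\cC_l-\mathcal U_l)f,h)|\le L_l(f)L_l(h),
\]
and that the forms of $\cC_l-1$ and $\mathcal U_l^*-1$ are bounded by $N_l(f)N_l(h)$. By Lemma \ref{smooth}, $(N_l)$ is of type $(1/4,C)$ and $(L_l)$ is of type $(0,C|\Delta|^{1/4})$.

Put $f_l=\cC_l\cdots\cC_1f$ and $h_l=\mathcal U_{l+1}^*\cdots\mathcal U_\nu^*h$. We apply Lemma \ref{stab} to $(f_l)$, and to $(h_l)$ with the order of the indices reversed. This gives
\[
\sum_lL_l(f_{l-1})^2\le C|\Delta|^{1/2}\|f\|^2,\qquad\sum_lL_l(h_l)^2\le C|\Delta|^{1/2}\|h\|^2 .
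\]
Therefore
\begin{align*}
|((\cC_\nu\cdots\cC_1-\mathcal U_\nu\cdots\mathcal U_1)f,h)|&=\Big|\sum_l((\cC_l-\mathcal U_l)f_{l-1},h_l)\Big|\\
&\le\sum_lL_l(f_{l-1})L_l(h_l)\le C|\Delta|^{1/2}\|f\|\|h\| .
\end{align*}
This is \eqref{main}. None of the constants depends on the centers $c_\alpha$, and Theorem \ref{T1} is proved.

By Proposition \ref{kep}, \eqref{one} also holds for $\cC^{\cl}(\rho)$, which is therefore bounded. The argument after \eqref{one} used no other property of $\cC(\rho)$. So it proves Theorem \ref{T3} as well.

Next we prove Theorem \ref{T2}. From \eqref{exp} and $\|T_\rho\|\le C\sqrt\rho$ we have
\[
\|\cC(\rho)f\|^2=1+2\,\mathrm{Im}(T_\rho f,f)+O(\rho)\qquad(\|f\|=1).
\]
Choose $x^0$ with $x^0_\alpha=0$ and $x^0_\beta\ne0$ for $\beta\ne\alpha$, and let $f_\rho=(\pi\rho)^{-d/4}e^{-|x-x^0|^2/2\rho}$. Then $|U_0(s)f_\rho|^2$ is the Gaussian density with mean $x^0$ and variance $\rho(1+\theta^2)/2$ in each coordinate, where $s=\theta\rho$. Hence
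\[
(T_\rho f_\rho,f_\rho)=\rho\sum_\beta\kappa_\beta\int_0^1v_{\rho\zeta(\theta)}(x^0_\beta)\,d\theta,\qquad\zeta(\theta)=\frac{1+\theta^2}2-i\theta(1-\theta).
\]
By \eqref{erf} the terms with $\beta\ne\alpha$ have imaginary part $O(\rho^{3/2})$. Since $v_\zeta(0)=(2/\pi\zeta)^{1/2}$, we obtain \eqref{sharp} with
\[
c_0=2\sqrt{2/\pi}\int_0^1\mathrm{Im}\,\zeta(\theta)^{-1/2}d\theta>0 .
\]
As $U(\rho)$ is unitary, \eqref{sharp} implies $\varepsilon_1\ge c\sqrt\rho$ for small $\rho$. The identity
\[
\cC(\rho)^{\nu+1}-U(\rho)^{\nu+1}=\cC(\rho)\big(\cC(\rho)^\nu-U(\rho)^\nu\big)+\big(\cC(\rho)-U(\rho)\big)U(\rho)^\nu
\]
gives $\varepsilon_1\le\varepsilon_{\nu+1}+\|\cC(\rho)\|\varepsilon_\nu$. This completes the proof of Theorem \ref{T2}.

Finally we prove Theorem \ref{T4}. The uniform bound is Proposition \ref{Qstab}. Equip $\mathcal D$ with the graph norm of $H^Q$ and put
\[
\mathcal E(\rho)=\rho^{-1}\big(\cC^Q(\rho)-e^{-i\rho H^Q}\big).
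\]
By Proposition \ref{cons}, $\mathcal E(\rho)f\to0$ for every $f\in\mathcal D$. By the uniform boundedness principle the convergence is uniform on compact subsets of $\mathcal D$. For $f\in\mathcal D$ the orbit $\{e^{-isH^Q}f;\,0\le s\le T\}$ is such a subset. We have
\[
\cC^Q_\Delta(t)f-e^{-itH^Q}f=\sum_{l=1}^\nu\rho_l\,\cC^Q(\rho_\nu)\cdots\cC^Q(\rho_{l+1})\,\mathcal E(\rho_l)\,e^{-i\tau_{l-1}H^Q}f .
\]
By Proposition \ref{Qstab} the norm of this sum is at most
\[
CT\sup_{\rho\le|\Delta|,\ 0\le s\le T}\|\mathcal E(\rho)e^{-isH^Q}f\|,
\]
which tends to zero with $|\Delta|$. Since $\mathcal D$ is dense and the operators are uniformly bounded, the convergence holds for all $f\in L^2$.

\end{document}
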